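\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Ht}{Ht}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Diagonal quartic surfaces containing a rational line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We study the K3 surfaces $x^4-y^4=h(z^4-w^4)$. For every $h\neq0$ in every number field, we show that the surface contains infinitely many elliptic curves of root number $-1$. The parity conjecture therefore implies that its rational points are dense. Over $\Q$ this conditionally answers a question of Choudhry and removes a hypothesis from a theorem of Logan, McKinnon and van Luijk. The proof compares two families of curves with the same bad primes, and avoids Chowla's conjecture. Over number fields containing $\sqrt3$ we prove density unconditionally.
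\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The subject of this paper is the density of rational points on K3 surfaces. It is a basic open problem whether a K3 surface over a number field can have a set of rational points which is neither empty nor Zariski dense. Some of the main evidence comes from the diagonal quartics
\[
V:\ a_0x_0^4+a_1x_1^4+a_2x_2^4+a_3x_3^4=0,\qquad a_0a_1a_2a_3\in\Q^{\times2}.
\]
Logan, McKinnon and van Luijk \cite{LMvL} proved that $V(\Q)$ is dense once it contains a point outside the four coordinate planes and the $48$ lines of $V$. They suggested that these restrictions may be unnecessary. The surfaces left out by the restriction on lines are
\[
X_h:\ x^4-y^4=h(z^4-w^4)\ \subset\PP^3,\qquad h\neq0.
\]
These are the diagonal quartics which contain a rational line. The density theorem of Harris and Tschinkel \cite{HT} for quartics with a rational line also misses them, because each line meets too many others.

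It is not known whether $X_h$ always has even one rational point off its lines. This is the problem of finding a non-trivial solution of $A^4+hB^4=C^4+hD^4$, which Choudhry \cite{Ch95,Ch16} suggested is possible for every positive integer $h$. Solutions are known when $h$ is a value of certain polynomials \cite{Ch16}, and for all positive integers $h<20000$ by computations collected by Tomita \cite{To}.

We treat every $h$, assuming the \emph{parity conjecture}. This asserts that the root number of an elliptic curve $E$ over a number field $K$ is $w(E)=(-1)^{\operatorname{rank}E(K)}$.

\begin{theorem}\label{main}
Assume the parity conjecture for elliptic curves over $\Q$. Then for every $h\in\Q^\times$ the set $X_h(\Q)$ is Zariski dense in $X_h$ and dense in $X_h(\R)$. In particular, every non-zero rational number can be written as
\[
\frac{x^4-y^4}{z^4-w^4}
\]
for infinitely many primitive vectors $(x,y,z,w)\in\Z^4$.
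\end{theorem}

\begin{corollary}\label{cor}
Assume the parity conjecture for elliptic curves over $\Q$. If the surface $V$ has a rational point with no zero coordinate, then $V(\Q)$ is dense in the Zariski and real topologies.
\end{corollary}

These statements come from a finer result, which is unconditional. Let $K$ be a number field and $h\in K^\times$. Put
\[
\Sigma=\{0,\infty\}\cup\{\tau:h^2\tau^8=1\}\subset\PP^1,\qquad U=\PP^1\setminus\Sigma .
\]
To $\tau\in U(K)$ we attach two curves on $X_h$. The first is the quartic curve
\[
C_\tau:\quad x^2-y^2=h\tau^2(z^2-w^2),\qquad \tau^2(x^2+y^2)=z^2+w^2.
\]
The second is the cubic $C'_\tau$ residual to the line $x=y,\ z=w$ in the plane $\tau(x-y)=z-w$. Both are elliptic curves with origin $(1:-1:\tau:-\tau)$. Let $U(B)$ be the set of $\tau\in U(K)$ of height at most $B$, and put
\[
N(B)=\#\{\tau\in U(B):w(C_\tau)=-w(C'_\tau)\}.
\]

\begin{theorem}\label{roots}
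For every number field $K$ and every $h\in K^\times$ we have $N(B)\gg_{K,h}\#U(B)$ for large $B$. If $K=\Q$, then
\[
N(B)\sim\tfrac12\,\#U(B)\sim\frac{6}{\pi^2}B^2 .
\]
\end{theorem}

This also gives density over number fields. For some fields an explicit identity can replace the parity conjecture.

\begin{theorem}\label{fields}
Let $K$ be a number field. Then $X_h(K)$ is Zariski dense for all $h\in K^\times$ in each of the following cases.
\begin{enumerate}
\item The parity conjecture holds for elliptic curves over $K$.
\item The field $K$ contains $\sqrt3$.
\end{enumerate}
\end{theorem}

\begin{remark}
We do not know how to remove the parity conjecture from Theorem \ref{main}. Over $\Q$, an elliptic curve of root number $-1$ has odd $p^\infty$-Selmer corank for every prime $p$ \cite{DD10}. The proof thus gives an unconditional alternative: either $X_h(\Q)$ is dense, or $X_h$ contains infinitely many elliptic curves whose Tate--Shafarevich group contains $\Q/\Z$. In particular, finiteness of the $p$-primary part of these groups for one prime $p$ is enough.
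\end{remark}

Root numbers have long been used to study density on elliptic surfaces, see Rohrlich \cite{Ro93}, Helfgott \cite{He} and Desjardins \cite{De}. The parity conjecture is usually not enough for this purpose. The places of multiplicative reduction contribute the Liouville function of a binary form, and Chowla's conjecture is invoked to show that this changes sign. For both $C_\tau$ and $C'_\tau$ the form is divisible by $(hr^4-s^4)(hr^4+s^4)$, where $\tau=r/s$. For general $h$ this lies beyond the known cases.

We make no attempt to understand either root number separately. The difficult factor is the same for both, so it cancels in their product. What survives is the Liouville function of $\tau$, together with Hilbert symbols that are controlled by reciprocity. A similar cancellation, between an elliptic curve and its twist by $-1$, is used by Wong \cite{Wo} and by Bhargava and Shankar \cite{BS}. Here the two curves are not twists of one another, and both lie on the surface.

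\subsection{Structure}
Section 2 recalls the facts on root numbers and the density criterion that we need. In Section 3 we find Weierstrass models for the two curves and compare their local root numbers. Section 4 shows that few $\tau$ have a large prime at which this comparison fails. Theorem \ref{roots} and its consequences are proved in Section 5. The last section gives the identity over $\Q(\sqrt3)$ and does not use root numbers.

\subsection{An interpretation of the cancellation}
Suppose that $h\tau^4=1$. Then the line $z=\tau x,\ w=\tau y$ lies on $X_h$, and it is a component of both $C_\tau$ and $C'_\tau$. Something similar happens when $h\tau^4=-1$. The two families therefore degenerate at the same parameters, although they come from different genus one fibrations of $X_h$.

\subsection{Notation and conventions}
We fix $K$ and $h$ throughout. For a finite place $v$ we also write $v$ for the normalised valuation. The residue field has $q_v$ elements, and for odd $q_v$ its quadratic character is $\chi_v$. The Hilbert symbol $(\cdot,\cdot)_v$ takes values in $\{\pm1\}$.

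Absolute values are normalised so that the product formula holds. In particular, at a complex place $|\cdot|_v$ is the square of the usual absolute value. The height is $\Ht(\tau)=\prod_v\max(1,|\tau|_v)$. By Schanuel's theorem \cite{Sc} we have $\#U(B)\sim c_KB^2$ for some $c_K>0$, and $c_\Q=12/\pi^2$.

The Liouville function of $K$ is the homomorphism
\[
\lambda:K^\times\to\{\pm1\},\qquad \lambda(\tau)=\prod_{v\nmid\infty}(-1)^{v(\tau)}.
\]
We let $S_Y$ be the set of infinite places and finite places with $q_v\le Y$. We always take $Y$ so large that $v(6)=v(h)=0$ for all $v\notin S_Y$.

\section{Algebraic preliminaries}
\subsection{Root numbers}
The root number of an elliptic curve $E/K$ is the product $w(E)=\prod_vw_v(E)$ of its local root numbers. It is invariant under isogeny. The following formulas are in \cite{Ro96}, and in \cite{Ro93} for $K=\Q$.

\begin{proposition}\label{rohrlich}
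If $v$ is infinite then $w_v(E)=-1$. If $v$ is finite and $v(6)=0$, then the following hold.
\begin{enumerate}
\item If $E$ has good or non-split multiplicative reduction, then $w_v(E)=1$.
\item If $E$ has split multiplicative reduction, then $w_v(E)=-1$.
\item If $v(j(E))\ge0$ and the discriminant $\Delta$ of a Weierstrass equation satisfies $\gcd(v(\Delta),12)=4$, then $w_v(E)=\chi_v(-3)$.
\end{enumerate}
\end{proposition}

We apply the first two parts as follows. Suppose that $E$ has a $v$-integral equation reducing to $\eta^2=(\xi-e)^2(\xi-e')$ with $e\ne e'$. Then the reduction is multiplicative, and the tangents at the node have slopes $\pm\sqrt{e-e'}$. Hence
\begin{equation}\label{node}
w_v(E)=-\chi_v(e-e').
\end{equation}

At the small places, including those above $2$ and $3$, we only need the following fact \cite[\S3]{DD11}.

\begin{proposition}\label{continuity}
For every place $v$, the local root number of an elliptic curve over $K_v$ is a locally constant function of its Weierstrass coefficients.
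\end{proposition}

\subsection{A criterion for density}
We will use the theorem of Logan, McKinnon and van Luijk in the following form \cite[Theorem 1.1]{LMvL}.

\begin{theorem}\label{criterion}
Let $V$ be a smooth diagonal quartic surface over $\Q$, the product of whose coefficients is a square. Suppose that $V$ has a rational point which has no zero coordinate and lies on none of the $48$ lines. Then $V(\Q)$ is dense in the Zariski and real topologies.
\end{theorem}

Recall that the lines are the geometric components of the three curves
\begin{equation}\label{lines}
a_ix_i^4+a_jx_j^4=a_kx_k^4+a_\ell x_\ell^4=0,\qquad\{i,j,k,\ell\}=\{0,1,2,3\}.
\end{equation}

\section{Computations for the root numbers}
\subsection{Constructing Weierstrass models}
Let $\tau$ be a point of $U$ over a field containing $K$. Put $H=h\tau^4$, so that $H\ne0,\pm1$. In the coordinates
\[
a=\tau(x+y),\quad b=\tau(x-y),\quad c=z+w,\quad d=z-w
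\]
the surface $X_h$ has equation $ab(a^2+b^2)=Hcd(c^2+d^2)$, and our curves become
\begin{align*}
C_\tau&:\quad ab=Hcd,\qquad a^2+b^2=c^2+d^2,\\
C'_\tau&:\quad b=d,\qquad a(a^2+d^2)=Hc(c^2+d^2).
\end{align*}
Both contain the point $(0:1:0:1)$. The first is a fibre of one of the two fibrations used in \cite{LMvL}. The second, with an equivalent Weierstrass model, is used for the numerical searches in \cite{To}.

Consider the elliptic curves
\begin{align*}
E_H&:\ \eta^2=\xi\bigl(\xi^2+(2-4H^2)\xi+1\bigr), &\Delta&=256H^2(H^2-1),\\
E'_H&:\ \eta^2=\xi^3-3H^2\xi-H^2(H^2+1), &\Delta'&=-432H^4(H^2-1)^2 .
\end{align*}
We have $j(E'_H)=-6912H^2/(H^2-1)^2$.

\begin{proposition}\label{models}
The curves $C_\tau$ and $C'_\tau$ are smooth of genus one. The first is isogenous to $E_H$ and the second is isomorphic to $E'_H$.
\end{proposition}
\begin{proof}
The equations of $C_\tau$ are equivalent to
\[
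(a+b)^2=c^2+2Hcd+d^2,\qquad (a-b)^2=c^2-2Hcd+d^2.
\]
Since $H\neq0,\pm1$, the two forms on the right have four distinct zeros in total. So $C_\tau$ is a smooth intersection of two quadrics. Multiplying the two equations shows that
\[
\xi=\frac{c^2}{d^2},\qquad \eta=\frac{c(a^2-b^2)}{d^3}
\]
defines a non-constant map $C_\tau\to E_H$. Up to a translation this is an isogeny.

For the cubic, put $\ell=a-Hc$ and $m=c-Ha$. These linear forms are independent, and
\[
(H^2-1)^2(a^3-Hc^3)=-Hm^3+3Hm\ell^2+(H^2+1)\ell^3 .
\]
The equation of $C'_\tau$ is $d^2\ell+a^3-Hc^3=0$. It follows that the projective change of coordinates
\[
\xi=\frac{Hm}{\ell},\qquad \eta=\frac{H(H^2-1)d}{\ell}
\]
takes $C'_\tau$ to $E'_H$.
\end{proof}

\subsection{Local computations}
For $\tau\in U(K_v)$ define $\varepsilon_v(\tau)=w_v(E_H)w_v(E'_H)$. For $\tau\in U(K)$, Proposition \ref{models} gives
\[
\varepsilon(\tau):=w(C_\tau)w(C'_\tau)=\prod_v\varepsilon_v(\tau).
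\]

\begin{lemma}\label{local}
Let $v$ be a finite place with $v(6)=v(h)=0$, and let $\tau\in U(K_v)$. In the three cases below the local root numbers are as shown.
\[
\begin{array}{|l|c|c|c|}
\hline
 & w_v(E_H) & w_v(E'_H) & \varepsilon_v(\tau)\\ \hline
v(\tau)=0,\ v(H^2-1)=0 & 1 & 1 & 1\\ \hline
v(\tau)=0,\ v(H^2-1)>0 & -1 & -\chi_v(-3) & \chi_v(-3)\\ \hline
v(\tau)=\pm1 & -\chi_v(-1) & \chi_v(-3) & -\chi_v(3)\\ \hline
\end{array}
\]
\end{lemma}
\begin{proof}
In the first case both curves have good reduction. In the second case their equations reduce to $\eta^2=\xi(\xi-1)^2$ and $\eta^2=(\xi+1)^2(\xi-2)$, and we apply \eqref{node}.

If $v(\tau)=1$, the equation of $E_H$ reduces to $\eta^2=\xi(\xi+1)^2$. If $v(\tau)=-1$, we replace $(\xi,\eta)$ by $(H^2\xi,H^3\eta)$ and obtain
\[
\eta^2=\xi\bigl(\xi^2+(2H^{-2}-4)\xi+H^{-4}\bigr),
\]
which reduces to $\eta^2=\xi^2(\xi-4)$. Either way, \eqref{node} gives $w_v(E_H)=-\chi_v(-1)$.

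Finally, for $v(\tau)=\pm1$ we have $v(j(E'_H))=8$ and $v(\Delta')\in\{16,-32\}$. So Proposition \ref{rohrlich}(3) applies to $E'_H$.
\end{proof}

The two minus signs in the second row are the ones that lead to Chowla's conjecture. Their product is trivial, and the remaining characters can be written as Hilbert symbols.

\begin{definition}
For every place $v$ define $\kappa_v:U(K_v)\to\{\pm1\}$ by
\[
\kappa_v(\tau)=\varepsilon_v(\tau)\,(-1)^{v(\tau)}\,(3,\tau)_v\,(-3,h^2\tau^8-1)_v ,
\]
where the factor $(-1)^{v(\tau)}$ is omitted if $v$ is infinite. A place $v\notin S_Y$ is \emph{exceptional} for $\tau$ if $|v(\tau)|\ge2$ or $v(h^2\tau^8-1)\ge2$.
\end{definition}

\begin{proposition}\label{product}
Each $\kappa_v$ is locally constant on $U(K_v)$. If $\tau\in U(K)$ has no exceptional place outside $S_Y$, then
\begin{equation}\label{key}
\varepsilon(\tau)=\lambda(\tau)\prod_{v\in S_Y}\kappa_v(\tau).
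\end{equation}
\end{proposition}
\begin{proof}
The first statement follows from Proposition \ref{continuity}. Hilbert reciprocity gives $\prod_v\kappa_v(\tau)=\varepsilon(\tau)\lambda(\tau)$. So it suffices to show that $\kappa_v(\tau)=1$ when $v\notin S_Y$ is not exceptional. For such $v$,
\[
\kappa_v(\tau)=\varepsilon_v(\tau)\,\bigl(-\chi_v(3)\bigr)^{v(\tau)}\,\chi_v(-3)^{v(H^2-1)} .
\]
The pair $(v(\tau),v(H^2-1))$ is one of $(0,0)$, $(0,1)$, $(1,0)$ and $(-1,-8)$. In each case the right-hand side equals $1$ by Lemma \ref{local}.
\end{proof}

\section{Analytic preliminaries}
\subsection{Points in small balls}
For $P=(x_0:x_1)$ and $Q=(y_0:y_1)$ in $\PP^1(K_v)$ put
\[
\delta_v(P,Q)=\frac{|x_0y_1-x_1y_0|_v}{\max(|x_0|_v,|x_1|_v)\max(|y_0|_v,|y_1|_v)} .
\]
At a finite place this is an ultrametric bounded by $1$. At an infinite place it is bounded by $4$. Balls are closed and are taken with respect to $\delta_v$.

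\begin{lemma}\label{balls}
A ball of radius $\rho$ in $\PP^1(K_v)$ contains $O_K(1+\rho B^2)$ points of $\PP^1(K)$ of height at most $B$. The implied constant does not depend on $v$.
\end{lemma}
\begin{proof}
Let $P\neq Q$ be two such points. The product formula gives
\begin{equation}\label{repulsion}
\prod_u\delta_u(P,Q)=\frac1{\Ht(P)\Ht(Q)}\ge B^{-2}.
\end{equation}
At an infinite place $u$, the function $\delta_u$ is comparable to the distance on a circle or to the square of the distance on a sphere. So a ball of radius $\rho_1$ in $\PP^1(K_u)$ contains at most $O(1+\rho_1/\rho_2)$ points which are pairwise $\rho_2$-separated.

If $v$ is infinite, \eqref{repulsion} gives $\delta_v(P,Q)\gg_KB^{-2}$ and the lemma follows. If $v$ is finite, fix an infinite place $u$. Since $\delta_v(P,Q)\le\rho$, we get $\delta_u(P,Q)\gg_K(\rho B^2)^{-1}$. Now apply the packing bound to the whole of $\PP^1(K_u)$.
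\end{proof}

\subsection{Exceptional places}
The next lemma is an easy case of the square-free sieve for binary forms, compare \cite{Gr}. It is easy because $h^2\tau^8-1$ factors into two quartics.

\begin{lemma}\label{tail}
Let $\varpi\in K^\times$. Consider the $\tau\in K$ of height at most $B$ such that $\varpi\tau\in U(K)$, and such that some place $v\notin S_Y$ with $v(\varpi)=0$ is exceptional for $\varpi\tau$. For $B\geq2$ their number is
\[
O_K\Bigl(\frac{B^2}{Y}\Bigr)+O_{K,h,\varpi}\Bigl(\frac{B^2}{\log B}\Bigr).
\]
\end{lemma}
\begin{proof}
Put $\sigma=\varpi\tau$ and let $v$ be such a place. As $v(2)=0$, one of the non-zero elements $\sigma$, $\sigma^{-1}$, $h\sigma^4-1$, $h\sigma^4+1$ has valuation at least $2$. That element has height at least $q_v^2$, while all four have height $O_{K,h,\varpi}(B^4)$. Hence $q_v\le cB^2$ for some $c=c(K,h,\varpi)$.

The polynomial $h^2T^8-1$ is separable modulo $v$. By Hensel's lemma, $\sigma$ lies within $q_v^{-2}$ of one of the at most ten points of $\Sigma(K_v)$. Multiplication by the $v$-adic unit $\varpi$ preserves $\delta_v$. So $\tau$ lies in one of at most ten balls of radius $q_v^{-2}$. By Lemma \ref{balls}, the number of $\tau$ is
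\[
\ll_K\sum_{Y<q_v\le cB^2}\Bigl(1+\frac{B^2}{q_v^2}\Bigr).
\]
There are $O_K(X/\log X)$ places with $q_v\leq X$, and at most $[K:\Q]$ with a given value of $q_v$. This gives the stated bound.
\end{proof}

\subsection{The Liouville function}
Over $\Q$, the prime number theorem in arithmetic progressions shows that, for fixed $M$ and any $n$,
\begin{equation}\label{pnt}
\max_{X\le B}\Bigl|\sum_{\substack{1\le r\le X\\ r\equiv n\bmod M}}\lambda(r)\Bigr|=o(B).
\end{equation}
Over a general number field the following weaker statement will be enough.

\begin{lemma}\label{flip}
For each $v\in S_Y$ let $W_v$ be a neighbourhood of $1$ in $K_v^\times$. There is a $\varpi\in K^\times$ which lies in every $W_v$, has valuation $\pm1$ at three places outside $S_Y$, and is a unit at all other finite places. In particular $\lambda(\varpi)=-1$.
\end{lemma}
\begin{proof}
We use the following consequence of Mitsui's prime number theorem \cite{Mi}. Let $\mathfrak m$ be a non-zero ideal of $\mathcal O_K$ and let $W$ be a neighbourhood of $1$ in $K\otimes\R$. Then for every large real $X$, the set $XW$ contains an element of $1+\mathfrak m$ which generates a prime ideal.

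Take $W$ small, and take $\mathfrak m$ divisible by a high power of each prime in $S_Y$. For large $X$ choose such elements $\varpi_i\in X^iW$ for $i=1,2,3$. Their norms are distinct, so they generate distinct primes, and none of these lies in $S_Y$. Then $\varpi=\varpi_1\varpi_2/\varpi_3$ has the required properties.
\end{proof}

\section{Counting}
\subsection{Reductions}
For $0<\rho<1$ and $v\in S_Y$, let $\Omega_v$ be the set of points of $\PP^1(K_v)$ at distance at least $\rho$ from every point of $\Sigma(K_v)$. This is a compact subset of $U(K_v)$, and it is also open if $v$ is finite.

Call $\tau\in U(K)$ \emph{good} if it lies in $\Omega_v$ for all $v\in S_Y$ and has no exceptional place outside $S_Y$. Apply Lemma \ref{balls}, and Lemma \ref{tail} with $\varpi=1$. For fixed $Y$ and $\rho$ we find that
\begin{equation}\label{bad}
\#\{\tau\in U(B):\tau\text{ is not good}\}=O_K\bigl((Y^{-1}+\rho\,\#S_Y)B^2\bigr)+o(B^2).
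\end{equation}

\subsection{The lower bound}
We prove the first part of Theorem \ref{roots}. The function $\kappa_v$ is locally constant and $\Omega_v$ is compact. So for each $v\in S_Y$ there is a neighbourhood $W_v$ of $1$ such that
\[
u\tau\in U(K_v)\quad\text{and}\quad\kappa_v(u\tau)=\kappa_v(\tau)\qquad\text{for all }u\in W_v,\ \tau\in\Omega_v.
\]
Choose $\varpi$ by Lemma \ref{flip}, and let $v_1,v_2,v_3$ be the places where it is not a unit. Remove from $U(B)$ the following elements.
\begin{enumerate}
\item Those which are not good. They are counted by \eqref{bad}.
\item Those with $v_i(\tau)\ne0$ for some $i$. They lie within $q_{v_i}^{-1}<Y^{-1}$ of $0$ or $\infty$ at $v_i$. By Lemma \ref{balls} there are $O_K(1+B^2/Y)$ of them.
\item The good $\tau$ for which $\varpi\tau$ has an exceptional place outside $S_Y\cup\{v_1,v_2,v_3\}$. By Lemma \ref{tail} there are $O_K(B^2/Y)+o(B^2)$ of them.
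\end{enumerate}
The constants in the $O_K$-terms do not depend on $\varpi$. We may therefore take $Y$ large, and then $\rho$ small, so that at least half of $U(B)$ remains for all large $B$.

Let $\tau$ be one of the remaining elements. Then $v_i(\varpi\tau)=\pm1$, so the $v_i$ are not exceptional for $\varpi\tau$ either. Thus \eqref{key} holds for both $\tau$ and $\varpi\tau$, and
\[
\varepsilon(\varpi\tau)=\lambda(\varpi)\,\varepsilon(\tau)=-\varepsilon(\tau).
\]
One of $\tau$ and $\varpi\tau$ is therefore counted by $N(\Ht(\varpi)B)$. Each element arises in this way from at most two $\tau$. So $N(\Ht(\varpi)B)\ge\frac14\#U(B)$ for large $B$, which gives $N(B)\gg_{K,h}B^2$. \qed

\subsection{The asymptotic formula}
Now let $K=\Q$. Since $\varepsilon(-\tau)=\varepsilon(\tau)$, the second part of Theorem \ref{roots} amounts to
\[
S(B):=\sum_{\tau\in U(B),\ \tau>0}\varepsilon(\tau)=o(B^2).
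\]
For $p\le Y$ define a function on $\Z_p^2$ by
\[
k_p(r,s)=\begin{cases}\kappa_p(r/s)&\text{if }(r,s)\notin p\Z_p^2\text{ and }r/s\in\Omega_p,\\0&\text{otherwise.}\end{cases}
\]
This is a locally constant function on a compact group. Hence $k=\prod_{p\le Y}k_p$ is periodic on $\Z^2$ modulo some $M=M(h,Y,\rho)$. At the real place we have $\kappa_\infty(r/s)=\sgn(h^2r^8-s^8)$.

Write $\tau=r/s$ in lowest terms and apply \eqref{key} and \eqref{bad}. This gives
\[
S(B)=\sum_{1\le r,s\le B}\lambda(r)\lambda(s)\sgn(h^2r^8-s^8)\,k(r,s)+O\bigl((Y^{-1}+\rho\,\#S_Y)B^2\bigr)+o(B^2).
\]
We have dropped the condition $\gcd(r,s)=1$ from the sum. This is allowed because $k(r,s)=0$ if $r$ and $s$ share a prime $p\le Y$, and only $O(B^2/Y)$ pairs share a larger prime.

Fix $s$ and the class of $r$ modulo $M$. Then $k(r,s)$ is constant, and the sign changes only at $r=|h|^{-1/4}s$. By \eqref{pnt} the sum over $r$ is $o(B)$, uniformly in $s$. Hence
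\[
\limsup_{B\to\infty}\frac{|S(B)|}{B^2}\ll Y^{-1}+\rho\,\#S_Y .
\]
Letting $\rho\to0$ and then $Y\to\infty$ completes the proof of Theorem \ref{roots}. \qed

\subsection{Density of rational points}
\begin{proof}[Proof of Theorem \ref{fields}(1)]
By Theorem \ref{roots} there are infinitely many $\tau\in U(K)$ for which one of $C_\tau$ and $C'_\tau$ has root number $-1$. By the parity conjecture, that curve has infinitely many $K$-points. The curve $C_\tau$ determines $\tau^2$, and $C'_\tau$ determines $\tau$. So the Zariski closure of $X_h(K)$ contains infinitely many distinct irreducible curves, and must be all of $X_h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have just shown that $X_h(\Q)$ is Zariski dense. In particular it has infinitely many points with $z^4\ne w^4$, and a point outside the lines and the coordinate planes. The product of the coefficients of $X_h$ is $h^2$, so Theorem \ref{criterion} gives density in $X_h(\R)$.
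\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
After scaling the variables we may assume that the given point is $(1:1:1:1)$. If it lies on no line, Theorem \ref{criterion} applies. Otherwise \eqref{lines} shows that $a_0+a_1=a_2+a_3=0$ after a permutation of the variables. Then $V$ is $X_h$ with $h=-a_2/a_0$, and Theorem \ref{main} applies.
\end{proof}

\section{Uniform formula}
Let $F(a,b)=ab(a^2+b^2)$, so that $X_h$ is given by $F(x+y,x-y)=hF(z+w,z-w)$. Over $\Q(\sqrt{-1})$ the form $F$ is equivalent to a multiple of $ab(a^2-b^2)$. Fermat's construction of two right triangles with a given ratio of areas then provides a solution valid for all $h$. In this section we give such a formula over $\Q(\sqrt3)$. Put
\[
f_1=t^2+1,\qquad f_2=4t^2-3,\qquad f_3=6t^2-1,\qquad f_4=12t^2+5,
\]
\[
\alpha=tf_2f_4,\qquad\beta=7f_3,\qquad\gamma=3\sqrt3\,f_2f_3,\qquad\delta=2f_1f_4 .
\]

\begin{proposition}\label{identity}
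We have $6\sqrt3\,F(\alpha,\beta)=t\,F(\gamma,\delta)$.
\end{proposition}
\begin{proof}
Expanding gives two identities between cubics in $t^2$:
\[
7t^2f_2^2-4f_1^3=(3t^2-4)f_3^2,\qquad 27f_1f_2^2-343=(3t^2-4)f_4^2 .
\]
Eliminating $3t^2-4$ gives the first of the relations
\begin{equation}\label{two}
7(\alpha^2+\beta^2)=f_1(\gamma^2+\delta^2),\qquad 6\sqrt3\,f_1\alpha\beta=7t\gamma\delta .
\end{equation}
The second is immediate from the definitions. Their product is the required identity.
\end{proof}

We pass from this formula to density by the ramified multisection argument of Bogomolov and Tschinkel \cite{BT}.

\begin{proof}[Proof of Theorem \ref{fields}(2)]
Substitute $t=6\sqrt3\,h\sigma^4$, where $\sigma$ is a new variable. By Proposition \ref{identity}, the formula
\[
(x+y:x-y:z+w:z-w)=(\alpha:\beta:\sigma\gamma:\sigma\delta)
\]
defines a morphism $\varphi:\PP^1\to X_h$ over $K$. The functions $\alpha/\beta$ and $\gamma/\delta$ have the coprime degrees $5$ and $4$ in $t$, so they generate $K(t)$. We can then recover $\sigma$ from $\sigma\gamma/\alpha$. Thus $\varphi$ is birational onto its image.

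Consider the fibration
\[
g:X_h\to\PP^1,\qquad g=\frac{x^2-y^2}{z^2-w^2}=\frac{h(z^2+w^2)}{x^2+y^2}.
\]
Its geometric fibre over $h\tau^2$ is $C_\tau$. By Proposition \ref{models}, it is smooth with fibres of genus one over the open set $T\subset\PP^1$ on which $g^2/h\notin\{0,\infty,\pm1\}$. From \eqref{two} we get
\[
g(\varphi(\sigma))=\frac{7h\sigma^2}{1+108h^2\sigma^8}.
\]
This function has a critical point where $h\sigma^4=1/18$, and there $g^2/h=49/32$. So $g\circ\varphi$ is ramified over a point of $T$.

Let $J\to T$ be the relative Jacobian. Define $\psi:g^{-1}(T)\to J$ by $\psi(P)=[4P-D]$, where $D$ is a plane section of the fibre through $P$. \'Etale locally on $T$ this is multiplication by $4$ followed by a translation, so $\psi$ is finite \'etale.

Suppose that $\psi\circ\varphi$ were killed by some $n\geq1$. Then, over $T$, the image of $\varphi$ would be a component of $\psi^{-1}(J[n])$. It would therefore be smooth and \'etale over $T$. Since $\varphi$ is birational onto its image, $g\circ\varphi$ would be \'etale over $T$, which is a contradiction.

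So $\psi\circ\varphi$ is a non-torsion section of the pull-back of $J$. This family has non-constant $j$-invariant, as its fibres are geometrically isogenous to the curves $E_H$. By Silverman's specialisation theorem \cite{Si}, the point $\psi(\varphi(\sigma))$ has infinite order for all but finitely many $\sigma\in K$. For these $\sigma$ the fibre through $\varphi(\sigma)$ is an elliptic curve of positive rank over $K$. There are infinitely many such fibres, so $X_h(K)$ is Zariski dense.
\end{proof}

\begin{thebibliography}{LMvL}
\bibitem[BS]{BS} M. Bhargava and A. Shankar, \emph{Ternary cubic forms having bounded invariants, and the existence of a positive proportion of elliptic curves having rank 0}, Ann. of Math. \textbf{181} (2015), 587--621.
\bibitem[BT]{BT} F. Bogomolov and Yu. Tschinkel, \emph{Density of rational points on Enriques surfaces}, Math. Res. Lett. \textbf{5} (1998), 623--628.
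\bibitem[Ch95]{Ch95} A. Choudhry, \emph{On the Diophantine equation $A^4+hB^4=C^4+hD^4$}, Indian J. Pure Appl. Math. \textbf{26} (1995), 1057--1061.
\bibitem[Ch16]{Ch16} A. Choudhry, \emph{A note on the quartic Diophantine equation $A^4+hB^4=C^4+hD^4$}, arXiv:1608.06220.
\bibitem[De]{De} J. Desjardins, \emph{On the variation of the root number in families of elliptic curves}, arXiv:1610.07440.
\bibitem[DD10]{DD10} T. Dokchitser and V. Dokchitser, \emph{On the Birch--Swinnerton-Dyer quotients modulo squares}, Ann. of Math. \textbf{172} (2010), 567--596.
\bibitem[DD11]{DD11} T. Dokchitser and V. Dokchitser, \emph{Root numbers and parity of ranks of elliptic curves}, J. reine angew. Math. \textbf{658} (2011), 39--64.
\bibitem[Gr]{Gr} G. Greaves, \emph{Power-free values of binary forms}, Quart. J. Math. Oxford \textbf{43} (1992), 45--65.
\bibitem[HT]{HT} J. Harris and Yu. Tschinkel, \emph{Rational points on quartics}, Duke Math. J. \textbf{104} (2000), 477--500.
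\bibitem[He]{He} H. A. Helfgott, \emph{On the behaviour of root numbers in families of elliptic curves}, arXiv:math/0408141.
\bibitem[LMvL]{LMvL} A. Logan, D. McKinnon and R. van Luijk, \emph{Density of rational points on diagonal quartic surfaces}, Algebra Number Theory \textbf{4} (2010), 1--20.
\bibitem[Mi]{Mi} T. Mitsui, \emph{Generalized prime number theorem}, Japan. J. Math. \textbf{26} (1956), 1--42.
\bibitem[Ro93]{Ro93} D. E. Rohrlich, \emph{Variation of the root number in families of elliptic curves}, Compositio Math. \textbf{87} (1993), 119--151.
\bibitem[Ro96]{Ro96} D. E. Rohrlich, \emph{Galois theory, elliptic curves, and root numbers}, Compositio Math. \textbf{100} (1996), 311--349.
\bibitem[Sc]{Sc} S. H. Schanuel, \emph{Heights in number fields}, Bull. Soc. Math. France \textbf{107} (1979), 433--449.
\bibitem[Si]{Si} J. H. Silverman, \emph{Heights and the specialization map for families of abelian varieties}, J. reine angew. Math. \textbf{342} (1983), 197--211.
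\bibitem[To]{To} S. Tomita, \emph{On $A^4+hB^4=C^4+hD^4$}, arXiv:2310.06093.
\bibitem[Wo]{Wo} S. Wong, \emph{On the density of elliptic curves}, Compositio Math. \textbf{127} (2001), 23--54.
\end{thebibliography}
\end{document}
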